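# Arbitrarily extreme intensity pulses in a semiconductor laser with a short external cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lang–Kobayashi equations have attractors whose pulses are as extreme as one wishes. For every nonzero linewidth enhancement factor, every pump above threshold and every ratio below one of the delay to the relaxation period, we construct stable periodic pulse trains. Their largest pulse exceeds the mean height plus any given number of standard deviations by any given factor. The extreme pulses can be separated by any prescribed finite list of numbers of ordinary pulse packages. The construction uses weak feedback and a large ratio of carrier to photon lifetime. An extreme pulse is triggered when the echoes of the previous pulse cancel, which happens at a zero of a Jacobi theta function. The pulse trains coexist with stable continuous-wave emission and survive weak noise for exponentially long times.

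## I. Introduction

Rare outbursts that dwarf the usual fluctuations of a system are studied in many fields, from ocean waves [1] to optics. Semiconductor lasers produce them under optical injection [2–4], phase-conjugate feedback [5], conventional feedback [6,7] and polarization-controlled feedback [8].

Here we consider the Lang–Kobayashi (LK) model [9] with a delay shorter than the relaxation oscillation period [10]. In this regime Reinoso, Zamora-Munt and Masoller [6] found numerically an attractor with pulses above thresholds of five to eight standard deviations over the mean. It can coexist with a stable external cavity mode (ECM), and it tolerates noise. They also observed that trajectories pass through a "narrow door" before an extreme pulse, as in injected lasers [3].

The evidence in Refs. [2–8] is numerical or experimental. On the analytical side, pulse-to-pulse maps have been derived for lasers with modulation, optoelectronic feedback or mutual coupling [11], and bursting in the LK model has been studied by slow–fast methods [12]. We know of no proof that the LK model has an attractor with extreme pulses, and of no formula for the door.

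We count one pulse per carrier cycle. Its height $h$ is the maximum intensity between successive upward crossings of the solitary threshold by the carrier number. In our noiseless solutions each cycle contains exactly one excursion above the solitary continuous-wave intensity, so faint ripples do not enter the statistics. A pulse is usually called extreme if $h>\langle h\rangle+k\sigma$, where $\sigma$ is the standard deviation and $k$ lies between 4 and 8. Another common criterion is $h>2h_{1/3}$, where $h_{1/3}$ is the mean of the highest third of the pulses [1].

We show that attractors can exceed both thresholds by an arbitrary factor, for any $k$, and we compute the door. The closest precedent for the mechanism is the asymptotic analysis of the Lorenz equations by Fowler and McGuinness [13] (see also [14]). There, cusps of a return map appear where the coefficient of a growing mode vanishes. Our passage from unstable to stable orbits adapts the continuation idea of Yorke and Alligood [15].

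Section II introduces the model and its scaling. Section III states and proves the results, first without noise and then with it. Section IV discusses their scope.

## II. Model

As in Ref. [6], the field $E$ and the excess carrier number $N$ obey

$$\frac{dE}{ds}=(1+i\alpha)NE+\eta e^{-i\psi}E(s-\theta)+\beta\xi,\qquad T\frac{dN}{ds}=J-N-(1+2N)|E|^2. \tag{1}$$

The parameters are the linewidth enhancement factor $\alpha$, the pump $J$ and the lifetime ratio $T$. The feedback has rate $\eta$, phase $\psi$ and delay $\theta$. The complex white noise $\xi$ has strength $\beta$, and $\beta=0$ until Sec. III B. The relaxation period is $T_{RO}=2\pi\sqrt{T/2J}$, and the cavity is short when $r=\theta/T_{RO}<1$.

Put $t=s/\theta$, $n=\theta N$, $A=\theta E/\sqrt T$ and

$$c=1+i\alpha,\qquad \epsilon=J\theta^2/T=2\pi^2r^2,\qquad \kappa=\eta\theta e^{-i\psi}=e^{-L-i\psi}.$$

Then $|E|^2=J|A|^2/\epsilon$ and

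$$\dot A=cnA+\kappa A(t-1),\qquad \dot n=\epsilon-|A|^2-\frac n\theta\Big(\frac\epsilon J+2|A|^2\Big). \tag{2}$$

At fixed $J$ and $r$, letting $T\to\infty$ sends $\theta\to\infty$ and gives

$$\dot A=cnA+\kappa A(t-1),\qquad \dot n=\epsilon-|A|^2. \tag{3}$$

We analyze (3) for large $L$ and then return to (2). Stability is always orbital and modulo the optical phase.

To estimate derivatives we replace $\bar A$ by an independent unknown $\tilde A$, which obeys the field equation with $\bar c,\bar\kappa$, and we replace $|A|^2$ by $A\tilde A$. The solution at a fixed time is then holomorphic in the initial data, so Cauchy's inequality applies. Every bound on a field is meant also for its tilde partner, with the same proof. Data with $\tilde A=\bar A$ are called physical.

Throughout, $X$ is a compact interval in $(1,\infty)$ and $C$ denotes constants independent of $L$. The symbol $o(\cdot)$ refers to $L\to\infty$, uniformly in $\psi$ and in the data considered.

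## III. Results

**Theorem.** *Let $\alpha\ne0$, $J>0$, $0<r<1$ and $K>2$. There are integers $1\le\ell<M$ and numbers $1<x_0<\dots<x_M$ with*

$$x_{j+1}=\tfrac12(x_j^2+1),\qquad x_\ell^2<2,\qquad x_M^2>K, \tag{4}$$

*such that the following holds along a sequence $L\to\infty$, for all $T\ge T_0(L)$. Set $\theta=rT_{RO}$, $\eta=e^{-L}/\theta$ and $H=JL^2/\epsilon$. Call $j+1$ successive pulses of heights*

$$(x_j^2+o(1))H,\quad (x_{j-1}^2+o(1))H,\quad\dots,\quad (x_0^2+o(1))H$$

*a package of type $j$. For every finite word $(j_1,\dots,j_q)$ with $\ell\le j_i\le M$, there is an open interval of phases $\psi$ in which Eq. (1) has*

*(i) an exponentially stable solution with periodic intensity, which emits packages of types $j_1,\dots,j_q$ cyclically, and*

*(ii) an exponentially stable ECM.*

*Both persist under small changes of all the parameters. The sequence of values of $L$, the threshold $T_0$ and the error bounds do not depend on the word.*

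**Corollary.** *Let $\alpha\ne0$, $J>0$, $0<r<1$ and $k,R\ge1$. For an open set of $(T,\eta,\psi)$ and an open set of initial conditions, the laser emits, with positive asymptotic frequency, pulses with*

$$h>R\,(\langle h\rangle+k\sigma)\qquad\text{and}\qquad h>R\,h_{1/3}.$$

*Proof.* Take $K=R(3+k)$, a large $L$, and the word consisting of one $M$ followed by many copies of $\ell$. Packages of type $\ell$ have heights in $(H,2H)$. The other $M+1$ pulses of a period have heights bounded independently of the word. For a long enough word, therefore, $\langle h\rangle\le h_{1/3}<3H$ and $\sigma<H$. One pulse per period exceeds $KH$. All solutions attracted to the orbit share these statistics. ∎

### A. Deterministic dynamics

#### 1. The solitary pulse

For $\kappa=0$, Eq. (3) is the Toda oscillator of laser theory [16]. With $I=A\tilde A$ it reads $\dot I=2nI$, $\dot n=\epsilon-I$, and it conserves $n^2+I-\epsilon\ln I$.

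Let $(A_0,n_0)(\tau)$ be the solution with $A_0(0)=a$ and $n_0(0)=0$, so that $A_0=a\exp(c\int_0^\tau n_0)$. For real $a>\sqrt\epsilon$, $|A_0|$ is even and decreases up to the half period $t_0(a)$, where $n_0=0$ again. Define

$$b(a)=\epsilon/4-n_0(1/4),\qquad S_0(a)=A_0(-t_0).$$

The first integral gives $|S_0|^2-2\epsilon\ln|S_0|=a^2-2\epsilon\ln a$, and $S_0=a(|S_0|/a)^c$. Hence, for large $a$,

$$\ln S_0=-c(1+o(1))\frac{a^2}{2\epsilon},\qquad \frac{d\ln S_0}{da}=-c(1+o(1))\frac a\epsilon. \tag{5}$$

By the implicit function theorem, $\ln S_0$ extends holomorphically to unit discs about large real $a$, with the same estimates.

**Lemma 1.** *Let $a_c/L\in X$.*

*(a) For complex $a$ with $|a-a_c|\le2$ we have $b=a+o(L)$ and $b'=1+o(1)$, and $A_0(u/a_c)/a_c\to\operatorname{sech}^c u$ locally uniformly. For a fixed $\nu>0$,*

$$|A_0(\tau)|\le CLe^{-(1+\nu)L|\tau|}\qquad(|\tau|\le1).$$

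*For real $a$, also $t_0=b/\epsilon+o(1)$, and $|A_0(\tau)|\le CLe^{-L|\tau|/2}$ for $|\tau|\le t_0$.*

*(b) Let $(B_*,n_*)$ be a possibly complexified solitary solution on $[-t_0,1/4]$ with $|B_*|\le CLe^{-L|\tau|/2}$. Suppose that $B=B_*e^\phi$ and $n=n_*+d$ satisfy $\dot B/B=cn$ and $\dot n=\epsilon-B\tilde B$ up to errors at most $\Delta$, and that $|\phi|,|d|\le\Delta$ initially. Then $|\phi|+|\tilde\phi|+|d|\le L^C\Delta$, provided this bound is below 1.*

*Proof.* (a) In the variables $u=a_c\tau$, $I/a_c^2$ and $n/a_c$, the equations keep their form, with $\epsilon$ replaced by $\epsilon/a_c^2\to0$. Let $z=a/a_c$ range over a small fixed disc about 1. On bounded $u$-intervals the solution converges to $(z^2\operatorname{sech}^2zu,\,-z\tanh zu)$.

Beyond a large fixed $u_0$, the scaled intensity decays exponentially as long as the scaled $n$ stays near $-z$. Up to $u=a_c$, the scaled $n$ then changes by only $O(e^{-u_0})+O(1/L)$, so it does stay near $-z$. Since $\min X>1$, this proves the bound for $|\tau|\le1$. It also gives $b/a_c\to z$, and Cauchy's inequality gives $b'\to1$.

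For real $a$ we have $I\le e^{-L/2}$ on $[1/4,t_0]$, so $n_0=-b+\epsilon\tau+O(Le^{-L/2})$ there. This gives $t_0$. It also gives $\int_{1/4}^\tau n_0\le-(b/2-C)(\tau-1/4)$, and the last bound follows.

(b) Let $Y=\phi+\tilde\phi$ and $\gamma=CLe^{-L|\tau|/2}+1/L$. While $|Y|\le1$,

$$|\dot Y|\le2|d|+2\Delta,\qquad |\dot d|\le2\gamma^2|Y|+\Delta.$$

Thus $Z=\gamma|Y|+|d|$ obeys $\dot Z\le(2\gamma+|\dot\gamma|/\gamma)Z+CL\Delta$. Here $\int\gamma=O(1)$ and $\int|\dot\gamma|/\gamma=O(\ln L)$, so Gronwall's inequality gives $Z\le L^C\Delta$. Integrating $\dot\phi=cd+O(\Delta)$ finishes the proof. ∎

#### 2. The seed of the next pulse

A state consists of $n$, the present field $A$ and the history $v\in C([-1,0],\mathbb C)$. Initially we allow $v(0)\ne A$. Define the entire function

$$W=\sum_{m\ge0}W_m,\qquad W_m(n)=\frac1{m!}\Big(\frac\kappa{c\epsilon}\Big)^m\exp\Big[-\frac{c(n+m\epsilon)^2}{2\epsilon}\Big].$$

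The term $W_m$ accounts for light that makes $m$ further round trips. Both $W$ and $W'$ are bounded on $|\operatorname{Im}n|\le1$, uniformly in $L$, and $W(0)=1+o(1)$. Since $\kappa W_{m-1}(n+\epsilon)=c\epsilon mW_m(n)$,

$$\epsilon W'(n)+cnW(n)+\kappa W(n+\epsilon)=0.$$

Following the usual adjoint pairing for delay equations [17], put

$$Q=W(n)A+\kappa\int_{-1}^0W\big(n+\epsilon(u+1)\big)v(u)\,du.$$

Differentiating along (3) and using the equation for $W$ gives the exact identity

$$\dot Q=(\dot n-\epsilon)\,\partial_nQ=-A\tilde A\,\partial_nQ. \tag{6}$$

So $Q$ is almost conserved while the laser is dark.

**Lemma 2.** *For large $L$ and $\|v\|_\infty\le1$, Eq. (3) has a solution $(V,n_V)$ on $t\ge0$ with history $v$, with $n_V(0)=0$ and with $|V(t)|\le\|v\|_\infty e^{-t}$. The map $\Phi(v)=V(0)$ is holomorphic in $(v,\tilde v)$ and commutes with phase rotations. On the section $n=0$, the seed $S=A-\Phi(v)$ satisfies*

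$$Q=W(0)S+Q_V(v),\qquad Q_V=O(\|v\|_\infty^3),\quad DQ_V=O(\|v\|_\infty^2)\quad\text{as }v\to0. \tag{7}$$

*Proof.* Solve

$$V(t)=-\kappa\int_t^\infty e^{-c\int_t^un_V}\,V(u-1)\,du,\qquad n_V=\epsilon t-\int_0^tV\tilde V,$$

in the ball $\sup_{t\ge0}e^t|V|\le\|v\|_\infty$. There $|n_V-\epsilon t|\le1/2$, so the kernel is at most $\exp[-\epsilon(u-t)^2/2+|c|(u-t)/2]$. The right side therefore maps the ball into itself and has Lipschitz constant $O(|\kappa|)$. Its fixed point solves (3), and it is holomorphic and equivariant in the data.

Along this solution $Q\to0$. By (6), its initial value $Q_V$ is $O(\|v\|_\infty^3)$, and Cauchy's inequality bounds $DQ_V$. Finally, $Q$ is affine in $A$ with slope $W(0)$. ∎

In the limit system, states with $S=0$ never emit another pulse.

#### 3. The pulse-to-pulse map

From now on histories are measured in the norm $\|v\|=\exp(L^{3/2})\|v\|_\infty$. Given $a_c=xL$ with $x\in X$ and a positive integer $m$, let

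$$\lambda=b(a)-m\epsilon,\qquad \zeta(a)=c\lambda-L-i\psi-\ln(c\epsilon m).$$

Choose $m$ so that $|\operatorname{Re}\zeta(a_c)|\le\epsilon$. Then $\epsilon m=(x-1+o(1))L$ and $\lambda=L+\ln L+O(1)$. Let

$$\vartheta(\zeta)=\sum_{j\in\mathbb Z}e^{j\zeta-c\epsilon j^2/2}.$$

By Jacobi's product formula [18], the zeros of $\vartheta$ are simple and form the lattice

$$\zeta_d+2\pi i\mathbb Z+c\epsilon\mathbb Z,\qquad \zeta_d=i\pi+c\epsilon/2. \tag{8}$$

**Proposition 1.** *Let $L$ be large and $\theta\ge\theta_0(L)$. Start (2) at $n=0$ with seed $S_0(a)$ and history $v$, where $a$ is real, $|a-a_c|\le1$ and $\|v\|\le1$. Before the next upward zero of $n$, the inequality $|A|^2>\epsilon$ holds on exactly one interval, and $\max|A|=(1+o(1))a$. The seed and history at that zero satisfy*

$$S^+=F(a)\,\Sigma(a,v),\qquad \|\Sigma-\vartheta\circ\zeta\|_{C^1}=o(1),\qquad \|v^+\|_{C^1}\le e^{-L^2/2\epsilon},$$

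*where the $C^1$ norms refer to $(a,v)$, and*

$$\ln|F|=-(2x-1+o(1))\frac{L^2}{2\epsilon},\qquad \frac{F'}F=-c(1+o(1))\frac L\epsilon. \tag{9}$$

*Proof.* Steps 1–5 concern Eq. (3).

*Step 1: the sum of echoes.* Dividing each term of $W$ by $W_m(-b)$ gives

$$W(-b+\epsilon\tau)=W_m(-b)\,e^{c\lambda\tau}\sum_{j\ge-m}\omega_j\,e^{j\zeta-c\epsilon(j+\tau)^2/2},\qquad \omega_j=\frac{m!\,m^j}{(m+j)!}. \tag{10}$$

Here $0<\omega_j\le1$, and $\omega_j\to1$ for fixed $j$. Since $\operatorname{Re}\zeta$ is bounded, for real $a$ and $\tau$ we get

$$|W(n)|+L^{-1}|W'(n)|\le C|W_m(-b)|\,e^{\lambda\tau+C|\tau|}\quad\text{if }|n+b-\epsilon\tau|=O(1/L). \tag{11}$$

Complex $n$ is allowed, and the bound on $W'$ follows from Cauchy's inequality.

*Step 2: the value of $Q$ on a solitary pulse.* At $\tau=1/4$ this value is

$$Q_0(a)=W(-b+\epsilon/4)A_0(1/4)+\kappa\int_{-3/4}^{1/4}W(-b+\epsilon(\tau+1))A_0(\tau)\,d\tau.$$

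By (10) and Lemma 1(a), the first term is $o(|W_m(-b)|)$. Since $\kappa e^{c\lambda}=c\epsilon me^\zeta$, the second equals

$$c\epsilon mW_m(-b)\int_{-3/4}^{1/4}e^{c\lambda\tau}A_0(\tau)\sum_j\omega_{j-1}e^{j\zeta-c\epsilon(j+\tau)^2/2}\,d\tau.$$

Substitute $\tau=u/a_c$. Lemma 1(a) supplies an exponentially decaying majorant, so the integral is $\mathcal I(x)\vartheta(\zeta)+o(1)$, where

$$\mathcal I(x)=\int_{-\infty}^\infty e^{cu/x}\operatorname{sech}^cu\,du=\frac{2^{c-1}}{\Gamma(c)}\,\Gamma\Big(\frac c2+\frac c{2x}\Big)\Gamma\Big(\frac c2-\frac c{2x}\Big)\ne0.$$

Put $F(a)=c\epsilon m\,\mathcal I(x)\,W_m(-b(a))$. Then $Q_0/F=\vartheta\circ\zeta+o(1)$ on the complex disc $|a-a_c|\le2$, and hence in $C^1$ for $|a-a_c|\le1$. Equation (9) follows from

$$\ln|F|=-mL-\lambda^2/2\epsilon+O(L\ln L),\qquad F'/F=-c\lambda b'/\epsilon.$$

*Step 3: rise and peak.* Fix physical data $(a_r,v_r)$. In Steps 3–5, $A_0,n_0,b,\lambda$ and $F$ refer to $a_r$, and the starting time is $\tau=-t_0(a_r)$. Consider complex data with $|a-a_r|\le L^{-p}$ and $\|v\|\le2$.

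Let $(B_*,n_*)$ be the solitary solution that starts from $(S_0(a),0)$. For a large fixed $p$, Eq. (5) and Lemma 1(b) give $B_*/A_0=1+O(1/L)$ and $|n_*-n_0|\le1/(2L)$ up to $\tau=1/4$.

Write $A=V+B$, with $V$ from Lemma 2. Then $B$ has zero history, starts at $S_0(a)$, and satisfies

$$\frac{\dot B}B=cn+\kappa\frac{B(\tau-1)}B+c(n-n_V)\frac VB,\qquad \dot n-\dot n_V=-(B\tilde B+V\tilde B+\tilde VB).$$

Suppose that $|B/A_0|\in[1/2,2]$ up to some time $\tau\le1/4$. Because $|A_0|$ is even and unimodal, the delayed term is $O(e^{-L})$. Since $|n_0|\le CL$, we also have

$$|n-n_V|\le CL^2\max_{\tau'\le\tau}|A_0(\tau')|\le e^{CL}|B(\tau)|.$$

As $|V|\le2\exp(-L^{3/2})$, the pair $(B,n)$ solves the solitary equations up to errors $O(e^{-L})$. Lemma 1(b) then gives

$$B/B_*-1=O(L^Ce^{-L}),\qquad n-n_*=O(L^Ce^{-L}). \tag{12}$$

This improves the supposed bound, so (12) holds up to $\tau=1/4$. By (11), at that time

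$$Q=Q_*(a)+O(e^{-L/2}|F|),$$

where $Q_*$ is the value of $Q$ on $(B_*,n_*)$.

For real $a$, $B_*$ is the solitary pulse of amplitude $a$ delayed by $t_0(a)-t_0(a_r)$. Its peak is a zero of $n_*$ with slope $\epsilon-a^2$, and $\partial_an_*=O(L^p)$. Hence $t_0'=O(L^p)$. Along the solitary pulse,

$$\dot Q=-|A_0|^2\partial_nQ-\kappa W(n_0)A_0(\tau-1),$$

which is $O(L^Ce^{-L/2}|F|)$ at $\tau=1/4$. Therefore

$$Q_*(a_r)=Q_0(a_r),\qquad Q_*'(a_r)=Q_0'(a_r)+O(e^{-L/4}|F|). \tag{13}$$

*Step 4: the dark phase.* Let $1/4\le\tau\le b/\epsilon+1$, and suppose that $|n+b-\epsilon\tau|\le2/L$ so far. Put

$$G=\exp(-L\tau+\epsilon L\tau^2/2b),\qquad Z=|A|/G.$$

We have $G(\tau-1)/G(\tau)\le Ce^L$. Since $b>L$, we also have

$$\operatorname{Re}(cn)-\dot G/G=(L/b-1)(b-\epsilon\tau)+O(1/L)\le C.$$

Hence $\dot Z\le CZ+CZ(\tau-1)$. On $[-3/4,1/4]$ we have $Z\le CL$, so

$$|A(\tau)|\le CLe^{C\tau}G(\tau)\le CLe^{-(L/2-C)\tau}. \tag{14}$$

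It follows that $\int_{1/4}^\tau|A\tilde A|\le e^{-L/5}$. This improves the supposed bound on $n$, which therefore holds on the whole interval.

Equations (6), (11) and (14) give $|\dot Q|\le L^C|F|e^{(\lambda-3L/2+C)\tau}$. Throughout the interval, therefore,

$$Q=Q_*(a)+O(e^{-L/9}|F|). \tag{15}$$

*Step 5: the return.* For the physical data, (12) and Step 4 show that $n$ has one transversal downward zero, near the peak. It then has an upward zero at $\tau_1=b/\epsilon+o(1)$, with slope $\epsilon+o(1)$.

Wherever $|A|^2=\epsilon$, the first integral and (12) give $|n|=(1+o(1))a_r$, while $d\ln|A|/dt=n+o(1)$. So this level is crossed once upward and once downward, transversally. The height of the pulse follows from (12).

On $[\tau_1-2,\tau_1]$, Eq. (14) bounds the field by $\Delta_1=\exp[-(x+o(1))L^2/2\epsilon]$. By (9), $\Delta_1^3\le e^{-L^2/2\epsilon}|F|$.

Apply Cauchy's inequality at the fixed time $\tau_1$ to $n$, to the history and to the remainder in (15). This costs a factor $L^p$. The return time therefore has derivative $O(L^p)$. Its variation contributes $O(L^C\Delta_1^3)$ to $DQ$, by (6), and $O(L^C\Delta_1)$ to $Dv^+$ in the supremum norm. Since $x\ge\min X>1$, the bound on $v^+$ follows with room to spare.

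By (7), (13) and (15), $W(0)S^+-Q_0$ and its derivative are $O(L^Ce^{-L/9}|F|)$ at $(a_r,v_r)$. This point was arbitrary, so Step 2 gives the claim about $\Sigma$.

*Step 6: finite $\theta$.* Fix $L$ and keep the coordinates $(S,v)$. The solutions and return times above are uniformly bounded, and the crossings are uniformly transversal. Equations (2) and (3) differ by $O(1/\theta)$ in $C^2$ on bounded sets. Gronwall's inequality for the solutions and their variations shows that the return maps converge in $C^1$, uniformly in $(a,v,\psi)$. All the estimates thus hold for $\theta\ge\theta_0(L)$. ∎

When $\Sigma\ne0$, define $\hat a$ by $|S_0(\hat a)|=|S^+|$. Rotating the optical phase gives the return map

$$P(a,v)=(\hat a,\hat v),\qquad \hat v=v^+S_0(\hat a)/S^+.$$

It is $C^1$ jointly in the state and the parameters. Returned histories and their variations have bounded time derivatives. By the Arzelà–Ascoli theorem, $\hat v$ ranges in a relatively compact set and $DP$ is compact.

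Give tangent vectors the norm $\max(|\delta a|,\|\delta v\|)$ and put $\mu=e^{-L^2/3\epsilon}$. Whenever $\ln(1/|\Sigma|)=O(L^2)$, Eqs. (5) and (9) give

$$(\hat a/L)^2=2x-1+\frac{2\epsilon}{L^2}\ln\frac1{|\Sigma|}+o(1), \tag{16}$$

$$\hat a\,\delta\hat a=(1+o(1))L\,\delta a-(1+o(1))\,\epsilon\operatorname{Re}(\delta\Sigma/\Sigma), \tag{17}$$

$$\|\hat v\|\le\mu,\qquad \|\delta\hat v\|\le\mu|\Sigma|^{-1}\max(|\delta a|,\|\delta v\|). \tag{18}$$

Away from the zeros of $\vartheta$, the scaled amplitude thus follows $f(x)=\sqrt{2x-1}<x$. Near a zero it can jump upward.

#### 4. The narrow door

Fix an integer $\ell>3K^2+1$. Choose $x_0>1$ so close to 1 that the recursion in (4) gives $x_\ell^2<2$. We also require

$$\alpha\ln\frac{x_j-1}{x_0-1}\notin2\pi\mathbb Z\qquad(j\ge1). \tag{19}$$

The ratio equals $\prod_{i<j}(x_i+1)/2$, which increases strictly with $x_0$. As $\alpha\neq0$, condition (19) excludes only countably many $x_0$.

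Let $M$ be the first index with $x_M^2>K$. Then $M>\ell$, $x_M\le(K+1)/2<K$ and $f(x_j)=x_{j-1}$. Take $X=[(1+x_0)/2,K]$.

Put $m_d=\lfloor(x_0-1)L/\epsilon\rfloor$, and define $a_d$ and $\psi_d$ by

$$b(a_d)=\epsilon m_d+L+\ln(|c|\epsilon m_d)+\epsilon/2,\qquad \psi_d=\alpha[L+\ln(|c|\epsilon m_d)]-\arctan\alpha-\pi. \tag{20}$$

Then $a_d/L\to x_0$, and $\zeta(a_d)=\zeta_d$ for $m=m_d$ and $\psi=\psi_d$. This is the door. Up to $o(1)$, $\psi_d$ is a continuous unbounded function of $L$. We may therefore choose the sequence of $L$ so that $\psi_d\to\arctan\alpha$ modulo $2\pi$.

For a small fixed $\rho>0$, restrict the phase to $|\psi-\psi_d|\le\rho$ and define the windows

$$U_0=[a_d-\rho,a_d+\rho],\qquad U_j=[(x_j-\rho)L,(x_j+\rho)L]\quad(1\le j\le M).$$

In $U_0$ use $a_c=a_d$ and $m=m_d$. Then $\zeta-\zeta_d=z+o(1)$, where $z=c(a-a_d)-i(\psi-\psi_d)$. The real affine map $(a,\psi)\mapsto z$ is invertible. With $D_0=\vartheta'(\zeta_d)\ne0$ and $\rho$ small, Proposition 1 gives

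$$\Big|\frac\Sigma{D_0}-z\Big|\le\frac{|z|}{10}+o(1),\qquad \Big|\frac{\partial_a\Sigma}{cD_0}-1\Big|\le\frac1{10},\qquad \partial_v\Sigma=o(1). \tag{21}$$

In the other windows use $a_c=a$. There

$$\operatorname{Im}\zeta-\alpha\operatorname{Re}\zeta=\pi+\alpha\ln\frac{x-1}{x_0-1}-(\psi-\psi_d)+o(1).$$

At every zero (8), the left side equals $\pi$ modulo $2\pi$. Moreover, $\operatorname{Re}\zeta$ is bounded and $\vartheta$ has period $2\pi i$. By (19), $|\Sigma|\ge1/C$ in $U_1,\dots,U_M$ if $\rho$ is small. In these windows,

$$\hat a/L=f(x)+o(1),\qquad \partial_a\hat a=f'(x)+o(1),\qquad \partial_v\hat a=o(1),\qquad \|D\hat v\|\le C\mu, \tag{22}$$

with $0<f'<1$.

Call a nonzero vector *horizontal* if $\|\delta v\|\le|\delta a|$. By (22), a step from $U_j$ with $j\ge1$ keeps horizontal vectors horizontal and preserves the sign of $\delta a$. For all other vectors, $\|\delta\hat v\|\le C\mu\|\delta v\|$. By the mean value theorem, the same holds for differences of points in one window.

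A vector that ends with $\delta a=0$ cannot have been horizontal at any earlier step. This gives the following contraction property.

**(C)** *If a tangent vector, or the difference of two orbits, is carried through $U_j,\dots,U_1$ and ends with $\delta a=0$, its norm has been multiplied by at most $(C\mu)^j$.*

#### 5. Stable pulse trains

Fix a word $(j_1,\dots,j_q)$. A periodic orbit of $P$ with $\|v\|\le1$ is *admissible* if it runs cyclically through the blocks $U_0,U_{j_i},U_{j_i-1},\dots,U_1$ for $i=1,\dots,q$. Its multipliers are the eigenvalues of the derivative over the whole word. All the estimates below concern a single block, so they are independent of the word.

**Lemma 3.** *For large $L$, every admissible orbit has the following properties.*

*(a) We have $\psi-\psi_d=o(1)$. In $U_0$ we have $a-a_d=o(1)$, and in $U_j$ we have $a/L=x_j+o(1)$.*

*(b) At most one multiplier, counted with algebraic multiplicity, has modulus above $1/2$.*

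*Proof.* (a) A step from $U_0$ ends with $x_0<\hat a/L<K$. Since $x_0^2>2x_0-1>1$, Eq. (16) forces

$$\mu^{3K^2/2}\le|\Sigma|=o(1).$$

By (21), $z=o(1)$. Applying (22) backward from $U_0$ locates the other points.

(b) Let $D$ be the derivative over one block. By (17), (18) and (22), both $D$ and the derivative of its first step have norm at most $C\mu^{-3K^2/2}$. Every real two-plane contains a unit vector $e$ whose image has $\delta a=0$. By (C),

$$\|De\|\le C\mu^{\ell-3K^2/2}.$$

Give each two-plane the Euclidean structure of the largest ellipse inscribed in its unit ball. By John's theorem, this changes norms by at most a factor $\sqrt2$. So $D$ multiplies areas by at most

$$2\|D\|\,\|De\|\le C\mu^{\ell-3K^2}<1/4.$$

Area factors multiply along the word. Two multipliers of modulus above $1/2$ would give an invariant real plane with determinant of modulus above $1/4$, a contradiction. ∎

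**Lemma 4.** *For some $\psi_1$ with $|\psi_1-\psi_d|<\rho$, every word has an admissible orbit with a real multiplier below $-1$.*

*Proof.* Apply $P^\ell$ to the segment $v=0$, $|a/L-x_\ell|\le\rho/2$. By (22), it passes through $U_\ell,\dots,U_1$. Its image has horizontal tangents and extends beyond both ends of $U_0$. Over $U_0$ the image is thus a graph $v=g(a)$ with $\|g\|\le\mu$ and $\|g'\|\le1$, depending continuously on $\psi$.

By (21), $\Sigma(a,g(a))$ has nonzero winding number on the boundary of the square $|a-a_d|\le\rho$, $|\psi-\psi_d|\le\rho$. It therefore vanishes at an interior point $(a^*,\psi_1)$. Fix $\psi=\psi_1$.

For $\ell\le j\le M$ and either sign, consider the points

$$a=a^*\pm\exp\Big[-(y^2-2x_0+1)\frac{L^2}{2\epsilon}\Big],\qquad v=g(a)+w, \tag{23}$$

with $|y-x_j|\le\rho/2$ and $\|w\|\le\mu^{\ell-1}$. Here $|a-a^*|\ge\mu^{3K^2/2}\ge\|w\|$. By (21), $\Sigma$ equals $cD_0(a-a^*)$ with relative error at most $1/8$.

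Equation (16) now gives $\hat a/L=y+o(1)$. The orbit then passes through $U_j,\dots,U_1$ and ends at a point $(a',v')$ with $a'/L=f^j(y)+o(1)$. At the upper and lower ends of the $y$-interval, $a'$ lies respectively to the right and to the left of $U_0$.

If $a'\in U_0$, compare the last $\ell$ steps with the orbit from the segment that ends at $(a',g(a'))$. Property (C) gives

$$\|v'-g(a')\|\le\mu^{\ell-1}. \tag{24}$$

Take one set (23) for each letter $j_i$, with the plus sign for $i=1$ and the minus sign otherwise. On the product of the $q$ sets of parameters $(y_i,w_i)$, with indices modulo $q$, consider the map

$$y_i\mapsto y_i-a_i'+a_{i+1},\qquad w_{i+1}\mapsto v_i'-g(a_{i+1}).$$

Follow it by truncation to the $y$-intervals and radial retraction onto the $w$-balls. The resulting map is continuous and has relatively compact range, so it has a fixed point by Schauder's theorem.

The behavior of $a'$ at the ends shows that each $y_i$ of the fixed point is interior. Hence $a_i'=a_{i+1}$. By (24) the retractions are inactive, so $v_i'=v_{i+1}$. This is an admissible orbit.

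For a horizontal vector at a point (23), Eq. (21) shows that $\operatorname{Re}(\delta\Sigma/\Sigma)$ is $\delta a/(a-a^*)$ times a factor in $[1/2,2]$. By (17) and (18) the image is horizontal. Its $\delta a$ has been multiplied by a factor comparable to $-1/[L(a-a^*)]$. With our signs, each passage through the word therefore multiplies $\delta a$ by a number below $-2$.

The spectral radius is thus at least 2. By Lemma 3(b), it belongs to a simple real multiplier, and the rest of the spectrum lies in the disc of radius $1/2$. The iterates of a horizontal vector grow and alternate in sign, so this multiplier is negative. ∎

*Proof of part (i) of the theorem.* Suppose that no admissible orbit has all its multipliers inside the open unit disc, for any phase in $[\psi_d-\rho,\psi_d+\rho]$. Let $\Psi$ be the set of phases in this interval that have an admissible orbit with a real multiplier $\le-1$. It is nonempty by Lemma 4.

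The set $\Psi$ is closed. Indeed, the pairs consisting of a phase and an admissible orbit form a compact set, and a limit of spectral values of convergent operators is a spectral value of the limit.

The set $\Psi$ is also open. By Lemma 3(b), an orbit with a multiplier $\le-1$ has no multiplier 1, so it continues to nearby phases. It stays admissible by Lemma 3(a), and it keeps a simple real multiplier below $-1/2$. All its other multipliers have modulus at most $1/2$. By our supposition, the leading one must remain $\le-1$.

Thus $\Psi$ is the whole interval. This contradicts Lemma 3(a), which excludes the endpoints.

Some admissible orbit therefore has spectral radius below 1. Since $P$ is a Poincaré map modulo the optical phase, the corresponding solution is exponentially stable. It persists under small parameter changes by the implicit function theorem. Its pulse heights follow from Lemma 3(a), Proposition 1 and $|E|^2=J|A|^2/\epsilon$. ∎

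*Proof of part (ii).* For small $\kappa$, Eq. (3) has an ECM $A=\sqrt\epsilon\,e^{i\Omega t}$ with $\Omega$ and $n$ of order $|\kappa|$. Put $\kappa_s=\kappa e^{-i\Omega}$ and $d=1-e^{-\Lambda}$. Linearization gives the characteristic equation

$$\Lambda(\Lambda+\kappa_sd)(\Lambda+\bar\kappa_sd)+2\epsilon\big[\Lambda+\operatorname{Re}(\bar c\kappa_s)\,d\big]=0.$$

By Rouché's theorem it has exactly three roots with $\operatorname{Re}\Lambda>-1$. One is the phase root $\Lambda=0$. The other two lie near $\pm i\sqrt{2\epsilon}=\pm2\pi ir$, and first-order perturbation gives

$$\operatorname{Re}\Lambda=-\tfrac12|c|e^{-L}\cos(\psi-\arctan\alpha)\,(1-\cos2\pi r)+O(e^{-2L}).$$

This is negative for $|\psi-\psi_d|\le\rho$, by our choice of $L$ and because $0<r<1$. The ECM is therefore exponentially stable. It persists in (2), uniformly over these phases, after increasing $T_0(L)$. ∎

### B. Effect of spontaneous emission noise

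**Proposition 2.** *Fix a stable pulse train of the theorem and a tolerance for its pulse heights. There are a neighborhood $\mathcal U$ of its point on the section and constants $C_1,C_2>0$ with the following property. A solution of (1) with $\beta>0$ that starts in $\mathcal U$ repeats the pulse pattern $\mathcal N$ times, within the tolerance, with probability at least*

$$1-C_1\mathcal Ne^{-C_2/\beta^2}.$$

*Proof.* In an equivalent norm, the return map over one word sends a small ball $\mathcal U$ into a strictly smaller concentric ball.

The noise adds a Brownian path, multiplied by $\beta\theta^{3/2}T^{-1/2}$, to the integrated field equation. Let $\delta$ be the supremum of this term over one period plus one time unit. For small $\delta$, Gronwall's inequality shows that $A$, $n$ and $\dot n$ differ from their noiseless values by $O(\delta)$.

The zeros of $n$ are transversal. Hence there is $\delta_0>0$ such that $\delta<\delta_0$ implies a return to $\mathcal U$ with the pulse heights within the tolerance. By the reflection principle, $\delta\ge\delta_0$ has probability at most $C_1e^{-C_2/\beta^2}$. The strong Markov property at successive returns and a union bound finish the proof. ∎

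## IV. Conclusion and discussion

We have proved that short-cavity LK attractors obey no universal bound on how far a pulse can stand out from the others, either in standard deviations or as a height ratio. For one laser and one feedback rate, the feedback phase alone gives access to a stable version of every finite pattern of ordinary and extreme packages. The simulations of Ref. [6] suggested that regular pulse packages and extreme pulses are distinct behaviors. Our solutions show that this separation does not hold for the model in general.

The door is given explicitly by Eq. (20). The seed of each pulse is a coherent sum of echoes of the previous one. When these cancel, the carriers accumulate for longer and the next pulse is larger. By Eq. (16), its height is

$$h=(2x-1)H+2J\ln(1/|\Sigma|)+o(H).$$

The door thus narrows exponentially as the required height grows. This agrees qualitatively with the tighter bundles of trajectories found at higher thresholds in Ref. [6].

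The theorem includes the values $\alpha=5$, $J=1.155$ and $r\approx0.41$ used in that work. It requires small $\eta\theta$ and large $T$, however, so it does not cover the simulated point $T=1710$, $\eta\theta\approx4.5$. Our attractors are periodic, although their patterns can be arbitrarily long and irregular, and we have not proved the intermittency reported there. We also give no numerical values for $T_0$, for the widths of the phase intervals or for the admissible noise level. Because the field between pulses is very weak, we expect the last two to be very small.
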